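\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CMRD}{\C^{\mathrm{MRD}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

\title{Lifted MRD Codes and Subspace Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constant dimension code is a family of $k$-dimensional subspaces of
$\F_q^n$ with small pairwise intersections. Large codes of this kind arise by
lifting maximum rank distance (MRD) codes. Silberstein's thesis bounds the
size of a code which contains a lifted MRD code. For dimension $3$ and
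distance $4$ the bound is $q^{2(n-3)}+\Gauss{n-3}{2}$, and the thesis shows
that it is attained when $q$ is large enough compared with $n$. That proof
combines the multilevel construction, Ferrers diagram rank-metric codes,
pending dots, and one-factorizations of complete graphs.

We give a proof which needs none of these tools. Each new codeword is taken
from the solution space of one equation $u=f_L(w)$, where $f_L$ is a subspace
polynomial, and the distance is verified by counting roots. The restriction on
$q$ disappears. The same argument gives the exact maximum for dimension
$2\delta-1$ and distance $2\delta$, for every $\delta\ge2$.
\end{abstract}

\section{Introduction}

\subsection{Constant Dimension Codes and Rank-Metric Codes}

Subspaces, dimensions and linear maps are taken over the finite field $\F_q$,
and a $k$-subspace is a subspace of dimension $k$. The Gaussian coefficient
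$\Gauss{n}{k}$ counts the $k$-subspaces of $\F_q^n$. Two of them, $X$ and $Y$,
are at \emph{subspace distance}
\[
d_S(X,Y)=2k-2\dim(X\cap Y).
\]
An $(n,M,2\delta,k)_q$ \emph{code} consists of $M$ such subspaces at pairwise
distance at least $2\delta$, and $\cA_q(n,2\delta,k)$ is the largest possible
$M$. Interest in these codes comes from random network coding~\cite{KK}.
Throughout, $1\le\delta\le k\le n-k$, and we write
\[
m=n-k,\qquad t=k-\delta+1 .
\]
The distance condition then reads $\dim(X\cap Y)<t$.

An \emph{MRD code} $\cC$ is a set of $q^{mt}$ matrices of size $k\times m$ in
which the difference of any two has rank at least
$\delta$~\cite{Del78,Gab85}. It need not be linear. The row spaces of the
matrices $[I_k\;A]$, $A\in\cC$, form an $(n,q^{mt},2\delta,k)_q$ code, the
\emph{lifted MRD code} $\CMRD$~\cite{SKK08}. When we say that a code contains
$\CMRD$, the two codes have the same $n$, $\delta$ and $k$.

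\subsection{Codes which Contain Lifted MRD Codes}

Silberstein's thesis~\cite{Sil} does not label one of its results as the main
one. We take as its main theorem the following result, joint with
Etzion~\cite{ES13}. Its proof is where the representations of Chapter~2, the
designs of Chapter~3, and the multilevel method of Chapter~4 come together.

\begin{theorem}[{\cite[Subsections 4.2.2 and 4.2.3]{Sil}}]\label{thm:source}
\leavevmode
\begin{enumerate}
\item[(a)] For $k\ge3$, every $(n,M,2(k-1),k)_q$ code containing $\CMRD$
satisfies
\[
M\le q^{2(n-k)}+\cA_q(n-k,2(k-2),k-1).
\]
\item[(b)] For $k=3$ this bound equals $q^{2(n-3)}+\Gauss{n-3}{2}$. It is
attained if $q^2+q+1\ge s$, where $s=n-4$ for odd $n$ and $s=n-3$ for even $n$.
\end{enumerate}
\end{theorem}

We prove both parts from first principles, and we obtain (b) for all $q$ and
all $n\ge6$. Part~(a) already has a short proof, which we reproduce. The
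simplification is in part~(b).

\subsection{Related Work}

\subsubsection{Bounds}

In~\cite{Sil,ES13} part (a) is derived from subspace transversal designs. Ai,
Honold and Liu~\cite[Section~2]{AHL} give a direct argument for $q=2$ and
$k=3$. Heinlein~\cite{Hei18} extends the bound to all $k<2\delta$, and our
proof of (a) follows these two papers. Bounds for larger $k$ are given
in~\cite{Hei18} and by Kurz~\cite{Kur20}. Codes which do not contain $\CMRD$
can exceed the bound in (b)~\cite{AHL,HK17}.

\subsubsection{Constructions}

The proof of (b) in~\cite{Sil,ES13} refines the multilevel
construction~\cite{ES09}. It sorts subspaces by the pivots of their echelon
forms and places an optimal Ferrers diagram rank-metric code on each chosen
pivot pattern. The patterns are grouped by a one-factorization or
near-one-factorization of a complete graph. Patterns which are too close are
separated by the pending dots of Trautmann and Rosenthal~\cite{TR10}. Only
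$q^2+q+1$ groups can be separated in this way, which causes the restriction on
$q$; for $q=2$ it means $n\le11$. Later developments~\cite{ST15,XL25} keep
these tools, and the tight families in~\cite{Hei18} also come from the
multilevel construction.

Our construction builds on other known ideas. Subspace polynomials go back to
Ore~\cite{Ore}. Codewords are written as graphs of linearized polynomials
in~\cite{KK}, and our model of the ambient space is that of~\cite{HKK,AHL}.
Cancellation of the leading terms of subspace polynomials is used for list
decoding bounds in~\cite{BKR,WZ} and for cyclic subspace codes in~\cite{BEGR}.

The closest work is that of Gadouleau and Yan~\cite{GY10}, who obtain constant
rank codes from translates of MRD codes, and of Xu and Chen~\cite{XC18}, who
add to $\CMRD$ the row spaces of matrices $[B\;I_k]$ with $B$ of low rank. For
$n=2k$ our construction amounts to a combination of these two ideas. The step
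we have not found in earlier work handles $n>2k$: the graph of a subspace
polynomial then no longer fits in the ambient space, but the part of it which
does fit is still large enough.

\begin{remark}
A statement which would remove the restriction on $q$ is quoted
in~\cite{Hei19} from a preprint of Kurz~\cite{Kur19}; we have checked only the
quoted form. It asserts that for $4\le k+1\le w+2\le v$ there are
$\cA_q(w,2k-4,k-1)$ subspaces of dimension $k$ in $\F_q^v$, at pairwise
distance at least $2k-2$, each meeting a fixed $w$-subspace in dimension at
least $k-1$. In this generality it fails. For $(v,w,k)=(5,3,3)$, each such
subspace lies in one of the $q+1$ hyperplanes through the fixed subspace, and
no hyperplane contains two of them, whereas $\cA_q(3,2,2)=q^2+q+1$. We do not
use this statement.
\end{remark}

\subsection{Organization of This Work}

Section~\ref{sec:rep} describes subspaces by graphs and polynomials.
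Section~\ref{sec:main} proves Theorem~\ref{thm:source}, first the bound and
then the construction. Section~\ref{sec:even} adds the companion results
of~\cite{Sil} for $k=2\delta$. Section~\ref{sec:end} contains a summary and
open problems.

\section{Representations of Subspaces}\label{sec:rep}

\subsection{Representation by Graphs}

Let $K=\F_{q^m}$. Since $k\le m$, we can fix a $k$-subspace $U$ of $K$. After
choosing bases of $U$ and $K$, we write
\[
\F_q^n=U\times K,\qquad W=\{0\}\times K .
\]
A $k\times m$ matrix is now a linear map $g:U\to K$, and its lifting is the
graph $\{(u,g(u)):u\in U\}$. Every graph meets $W$ trivially. The graphs of
$g$ and $g'$ meet in dimension $\dim\ker(g-g')$. Thus an MRD code is a set of
$q^{mt}$ linear maps $U\to K$, no two of which agree on a $t$-subspace.

\subsection{Representation by Subspace Polynomials}

A \emph{$q$-polynomial} is a polynomial $f(x)=\sum_{i=0}^r a_ix^{q^i}$ with
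$a_i\in K$. Its \emph{$q$-degree} is $r$ if $a_r\ne0$. It defines a linear map
$K\to K$. The next lemma is classical~\cite{Ore}.

\begin{lemma}\label{lem:poly}\leavevmode
\begin{enumerate}
\item[(i)] A nonzero $q$-polynomial of $q$-degree $r$ has a kernel of
dimension at most $r$.
\item[(ii)] Every $r$-subspace $L$ of $K$ is the kernel of a monic
$q$-polynomial $f_L$ of $q$-degree $r$, called its subspace polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial of degree $q^r$ has at most $q^r$ roots, which gives (i). For
(ii), start with $f_{\{0\}}(x)=x$. For $L=L_0\oplus\langle a\rangle$ put
\[
f_L(x)=f_{L_0}(x)^q-f_{L_0}(a)^{q-1}f_{L_0}(x).
\]
By induction this is a monic $q$-polynomial of $q$-degree $r$. It vanishes on
$L_0$ and at $a$, so by (i) its kernel is $L$.
\end{proof}

By (i), the $q^{mt}$ polynomials $\sum_{i<t}a_ix^{q^i}$, restricted to $U$,
form an MRD code. This is the Gabidulin code, and it shows that $\CMRD$ exists
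for all our parameters.

\section{Bounds and Constructions for Codes that Contain $\CMRD$}
\label{sec:main}

\subsection{Upper Bound for $k<2\delta$}

We first determine which subspaces can be added to $\CMRD$.

\begin{lemma}\label{lem:add}
A $k$-subspace $X$ is at distance at least $2\delta$ from every codeword of
$\CMRD$ if and only if $\dim(X\cap W)\ge\delta$.
\end{lemma}

\begin{proof}
Let $\dim(X\cap W)\ge\delta$ and $Y\in\CMRD$. The subspaces $X\cap Y$ and
$X\cap W$ of $X$ meet trivially, so $\dim(X\cap Y)\le k-\delta$.

Now let $\dim(X\cap W)<\delta$. Then $X$ contains a $t$-subspace $T$ which
meets $W$ trivially. Such a $T$ is the graph of a linear map $Z\to K$, where
$Z$ is a $t$-subspace of $U$. There are $q^{mt}$ linear maps $Z\to K$, and the
$q^{mt}$ maps of the MRD code have distinct restrictions to $Z$. Hence every
linear map $Z\to K$ is such a restriction. So some $Y\in\CMRD$ contains $T$,
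and $d_S(X,Y)<2\delta$.
\end{proof}

\begin{theorem}[\cite{ES13,Hei18}]\label{thm:bound}
If $k<2\delta$, then every $(n,M,2\delta,k)_q$ code $\C$ containing $\CMRD$
satisfies
\[
M\le q^{mt}+\cA_q(m,2(2\delta-k),\delta).
\]
\end{theorem}

\begin{proof}
For each $X\in\C\setminus\CMRD$ choose, by Lemma~\ref{lem:add}, a
$\delta$-subspace of $X\cap W$. The subspaces chosen for two different
codewords meet in dimension at most $k-\delta<\delta$. They are therefore
distinct, and they form a code in $W$ with distance at least $2(2\delta-k)$.
\end{proof}

The case $\delta=k-1$, $k\ge3$, is Theorem~\ref{thm:source}(a).

\subsection{Construction for $(n,M,2\delta,2\delta-1)_q$ Codes}

Let $k=2\delta-1$, so that $t=\delta$. The bound becomes
$q^{m\delta}+\Gauss{m}{\delta}$, and to attain it we need one new codeword
through each $\delta$-subspace of $W$. In a codeword of $\CMRD$ the second
coordinate is a function of the first. In the new codewords the roles are
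reversed.

\medskip
\noindent\textbf{Construction A:} For each $\delta$-subspace $L$ of $K$, let
\[
S_L=\{(u,w)\in U\times K:\ u=f_L(w)\}.
\]
This is the kernel of the linear map $(u,w)\mapsto u-f_L(w)$ from $U\times K$
to $K$, so $\dim S_L\ge (k+m)-m=k$. Also $S_L\cap W=\{0\}\times L$. Choose any
$k$-subspace $X_L$ with
\[
\{0\}\times L\subseteq X_L\subseteq S_L ,
\]
and add all the subspaces $X_L$ to $\CMRD$.

\begin{theorem}\label{thm:main}
Let $\delta\ge2$, $k=2\delta-1$ and $n\ge2k$. For every prime power $q$ and
every lifted MRD code $\CMRD$, Construction~A gives an $(n,M,2\delta,k)_q$ code
with
\[
M=q^{\delta(n-k)}+\Gauss{n-k}{\delta}.
\]
No code containing $\CMRD$ is larger.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:add}, each $X_L$ is at distance at least $2\delta$ from
every codeword of $\CMRD$.

Let $L\ne L'$. A vector $(u,w)\in X_L\cap X_{L'}$ satisfies
$u=f_L(w)=f_{L'}(w)$. So it is determined by $w$, and $w$ is a root of
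$f_L-f_{L'}$. This $q$-polynomial is nonzero because $L\ne L'$. Its $q$-degree
is less than $\delta$ because the leading terms cancel.
Lemma~\ref{lem:poly}(i) gives $\dim(X_L\cap X_{L'})<\delta=t$.

Hence the $\Gauss{m}{\delta}$ subspaces $X_L$ are distinct new codewords at
the required distance. The resulting size equals the bound of
Theorem~\ref{thm:bound}.
\end{proof}

The case $\delta=2$ is Theorem~\ref{thm:source}(b), with no condition on $q$.
This completes the proof of Theorem~\ref{thm:source}.

\begin{example}
Let $q=2$, $n=7$, $k=3$ and $\delta=2$. Take $K=\F_2(\alpha)$ with
$\alpha^4=\alpha+1$, and $U=\langle1,\alpha,\alpha^2\rangle$. For
$L=\langle1,\alpha\rangle$ we have $f_L(x)=x^4+\alpha^{10}x^2+\alpha^5x$.
Since $f_L(\alpha^2)=1+\alpha+\alpha^2$ lies in $U$, we can take
\[
X_L=\bigl\langle(0,1),\ (0,\alpha),\ (1+\alpha+\alpha^2,\alpha^2)\bigr\rangle .
\]
The $35$ choices of $L$ give a code of size $256+35=291$, the size reached
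with pending dots in~\cite{TR10}.
\end{example}

For fields which are too small for Theorem~\ref{thm:source}(b), the thesis
has a separate Construction~II, which stays below the bound.
Table~\ref{tab:sizes} compares it with Construction~A. The comparison concerns
only codes which contain $\CMRD$.

\begin{table}[ht]
\centering
\caption{Sizes of $(n,M,4,3)_2$ codes which contain $\CMRD$}\label{tab:sizes}
\medskip
\begin{tabular}{|c|c|c|}
\hline
$n$ & Construction II of \cite{Sil} & Construction A (optimal)\\
\hline\hline
13 & 1221296 & 1222827\\ \hline
14 & 4885184 & 4892331\\ \hline
\end{tabular}
\end{table}

\section{Bound and Construction for $k=2\delta$}\label{sec:even}

The thesis contains a second bound and a second family of optimal extensions.
We include them for completeness, since they follow quickly from
Lemma~\ref{lem:add}. The arguments are those of~\cite{Sil,ES13} in the present
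notation, and we claim no new idea in this section.

\subsection{Upper Bound}

\begin{theorem}[\cite{Sil,ES13}]\label{thm:even}
Every $(n,M,2\delta,2\delta)_q$ code containing $\CMRD$ satisfies
\[
M\le q^{m(\delta+1)}
+\Gauss{m}{\delta}\frac{q^n-q^m}{q^{2\delta}-q^{\delta}}
+\cA_q(m,2\delta,2\delta).
\]
\end{theorem}

\begin{proof}
The first term counts $\CMRD$, and the last bounds the number of codewords
inside $W$. Consider the $\Gauss{m}{\delta}(q^n-q^m)$ pairs $(L,v)$, where $L$
is a $\delta$-subspace of $W$ and $v\notin W$. Each pair spans a $t$-subspace,
so it lies in at most one codeword.

Each remaining codeword meets $W$ in a dimension $r$ with
$\delta\le r<2\delta$, by Lemma~\ref{lem:add}. It contains
$\Gauss{r}{\delta}(q^{2\delta}-q^r)$ pairs. This number is at least
$q^{2\delta}-q^\delta$: there is equality for $r=\delta$, and for $r>\delta$
the two factors are at least $2$ and $q^{2\delta}/2$. The middle term follows.
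\end{proof}

\subsection{Construction for $(8,M,4,4)_q$ Codes}

Here $U=K=\F_{q^4}$. As in~\cite{Sil}, we use a theorem of
Beutelspacher~\cite{Beu74}: for every $q$, the $2$-subspaces of $\F_q^4$ can be
partitioned into \emph{spreads}, each consisting of $q^2+1$ subspaces with
pairwise trivial intersections.

\medskip
\noindent\textbf{Construction B:} Fix such a partition for $K$. For each
ordered pair $(Z,L)$ of members of one spread, with $Z=L$ allowed, identify
both $Z$ and $K/L$ linearly with $\F_{q^2}$. Multiplication by field elements
gives $q^2$ linear maps $g:Z\to K/L$ with invertible differences. Add to
$\CMRD$ the subspace $W$ and all the $4$-subspaces
\[
X(Z,L,g)=\{(u,w):\ u\in Z,\ w+L=g(u)\}.
\]

\begin{theorem}[\cite{Sil,ES13}]
Construction~B gives an $(8,M,4,4)_q$ code with
$M=q^{12}+\Gauss{4}{2}(q^2+1)q^2+1$, which is the bound of
Theorem~\ref{thm:even}.
\end{theorem}

\begin{proof}
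The subspace $X=X(Z,L,g)$ meets $W$ in $\{0\}\times L$. By
Lemma~\ref{lem:add}, it remains to show that $\dim(X\cap X')\le2$ for
$X'=X(Z',L',g')$ given by a different triple. If $(Z,L)=(Z',L')$, then $g-g'$
is invertible and $X\cap X'=\{0\}\times L$. Otherwise, projection to $U$ gives
\[
\dim(X\cap X')\le\dim(Z\cap Z')+\dim(L\cap L').
\]
If the two pairs come from the same spread, one summand is $0$. If they come
from different spreads, each summand is at most $1$. Finally, there are
$\Gauss{4}{2}(q^2+1)q^2$ triples.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:end}

Theorem~\ref{thm:source} follows from elementary linear algebra and the fact
that a nonzero polynomial has no more roots than its degree. The same fact
gives the distance within the lifted Gabidulin code and within its extension.
A single construction replaces Constructions~I and~II of~\cite{Sil}, and it is
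optimal over every finite field whenever $k=2\delta-1$. This answers the fifth
and sixth open problems of~\cite{Sil} for these parameters. The general
theorems of the thesis on Ferrers diagram codes and the multilevel
construction are not needed, and we do not claim to simplify their proofs.

Two questions are left open by our method.
\begin{enumerate}
\item For which $n$ and $k\ge4$ is the bound of Theorem~\ref{thm:source}(a)
attained? Here the cancellation of one leading term is not enough.
\item Can the bound of Theorem~\ref{thm:even} be attained by a polynomial
construction which does not use a partition into spreads?
\end{enumerate}

\end{document}
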